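\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\rank}{rank}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\XX}{\mathcal X}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\DD}{\Delta}
\newcommand{\dbar}{\bar\partial}

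\title[The second Chern class and smooth limits]{The second Chern class and smooth limits of\\ K\"ahler threefolds with vanishing first Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.-L.~Li recently proved that all fibers of a smooth family of compact
complex threefolds are K\"ahler as soon as one fiber is K\"ahler with
vanishing real first Chern class. We give a shorter proof. In the
Calabi--Yau case, flops and elementary transformations turn the family
into a projective one. Two inequalities for the second Chern class then
show that the central fiber has not changed.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\DD\subset\CC$ is a disc with center $0$. A \emph{smooth
family} is a proper holomorphic submersion $\pi:\XX\to\DD$ with connected
fibers $X_t$. We call two compact complex manifolds \emph{deformation
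equivalent} when a finite chain of smooth families joins them. Small
deformations of a K\"ahler manifold are K\"ahler \cite{KS}, but limits of
K\"ahler manifolds need not be \cite{Hironaka}. The following problem is
due to Yau.

\begin{quest}\cite[Chapter~IX, \S~IV, Problem~55]{SY}
Must a compact complex manifold be K\"ahler if it is deformation equivalent
to a K\"ahler--Einstein manifold with scalar curvature at most zero?
\end{quest}

For surfaces the answer is yes, by the classification and Siu's theorem
\cite{Siu}. Li treated negative curvature in \cite{LiStable}. In the
Ricci-flat case, Li \cite{LiI} and Liu--Shen \cite{LS} showed that the
manifold is bimeromorphic to a K\"ahler one. In \cite{LiII} Li gave
non-K\"ahler examples in every dimension $n\ge4$ and proved the following
theorem. Our purpose is to give it a simpler proof.

\begin{theorem}[Li; cf.\ Theorem~\ref{thm:global}]\label{thm:main}
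Let $\pi:\XX\to\DD$ be a smooth family of threefolds. If one fiber is
K\"ahler and has $c_1=0$ in real cohomology, then so is every fiber.
\end{theorem}

After a finite \'etale cover, the given fiber is a torus, the product of an
elliptic curve and a K3 surface, or a simply connected projective
Calabi--Yau threefold. The difficulty lies in the third case.

\begin{theorem}[Li; cf.\ Theorem~\ref{thm:projective}]\label{thm:CY}
If one fiber of a smooth family is a simply connected projective
Calabi--Yau threefold, then so is every fiber.
\end{theorem}

Here is the argument. There is a line bundle $L$ on $\XX$ that is ample on
$X_t$ for small $t\neq0$. Its restriction $L_0$ may fail to be ample, since
the K\"ahler cone can jump \cite{WilsonCone}. We replace $\XX$ by a
bimeromorphic smooth family $\TT$ on which the transform $L'$ of $L$ is
ample on $T_0$. The resulting map $\phi_0:X_0\dashrightarrow T_0$ satisfies
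$\phi_0^*L'_0=L_0-\sum a_iE_i$, where $a_i>0$ and the $E_i$ are irregular
ruled surfaces. Two facts about $c_2$ finish the proof. First, the degree
of $c_2$ against a divisor is smallest on the model where the divisor is
ample, and only there (Lemma~\ref{lem:ample}). Second,
$c_2(X_0)\cdot E_i\ge0$, whether or not $X_0$ is projective
(Proposition~\ref{prop:ruled}). Therefore
\[
 c_2(X_0)\cdot L_0\ \le\ c_2(T_0)\cdot L'_0\ \le\
 c_2(X_0)\cdot\phi_0^*L'_0\ \le\ c_2(X_0)\cdot L_0 ,
\]
where the first inequality is checked on a nearby fiber. Equality in the
middle forces $X_0\simeq T_0$.

This comparison replaces Sections~4, 5 and~6.1 of \cite{LiII}. Those
sections use a Zariski decomposition, Lutz's theory of the movable cone
\cite{Lutz} and Wilson's cubic formula to construct a contraction of $X_0$.
They then run analytic minimal model programs on the fourfold over the
points of its target, control the outcome by root systems, and glue. None
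of this is needed below, and the only minimal model program we run is that
of a projective threefold.

Several ingredients are not ours, although we prove them in the form we
need. Lemma~\ref{lem:polarization} is a case of
\cite[Proposition~3.4]{LiI}, whose proof rests on a phase argument of Rao
\cite{Rao} and on the method of Popovici \cite{Popovici}.
Proposition~\ref{prop:model} condenses \cite[Proposition~3.3]{LiII}.
Elementary transformations go back to Burns--Rapoport \cite{BR}. For
Calabi--Yau threefolds they appear in \cite{WilsonFlops} and \cite{Lutz},
and a local version is \cite[Lemma~5.2]{LiII}. For a single projective
flop, Lemma~\ref{lem:ample} follows from Wilson's formula
\cite[(2.1.2)]{WilsonFlops}, and Wilson also computed $c_2\cdot E$ on a
model where $E$ is contracted. To our knowledge,
Proposition~\ref{prop:ruled} for an arbitrary model is new, as is the use
of $c_2$ to recognize the central fiber.

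Section~\ref{sec:prelim} states the results we quote, and
Section~\ref{sec:c2} proves the two inequalities. Sections~\ref{sec:family}
and~\ref{sec:projectivity} prove Theorem~\ref{thm:CY}.
Section~\ref{sec:propagation} treats the other two cases.

\section{Preliminaries}\label{sec:prelim}

\subsection{Smooth families and holomorphic forms}\label{subsec:families}
Ehresmann's theorem identifies the fundamental groups, cohomology rings and
Chern classes of the fibers of a smooth family. We write line bundles
additively, and $L_t$ denotes $L|_{X_t}$.

By a \emph{Calabi--Yau threefold} we mean a Moishezon manifold of dimension
three with trivial canonical bundle and $H^1(\OO)=H^2(\OO)=0$. Suppose that
the central fiber of a smooth family $\VV$ is one. After shrinking $\DD$,
the same two groups vanish on $\VV$ and on every fiber. The exponential
sequence then identifies $\Pic(\VV)$ and each $\Pic(V_t)$ with
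$H^2(V_0,\ZZ)$.

\begin{lemma}\label{lem:forms}
Let $\XX\to\DD$ be a smooth family with a K\"ahler fiber $X_*$ whose
canonical bundle is trivial. Then every fiber has trivial canonical bundle
and carries $h^{p,0}(X_*)$ linearly independent closed holomorphic
$p$-forms.
\end{lemma}

\begin{proof}
The fibers near $X_*$ are K\"ahler and have the same Hodge numbers. So the
torsion-free sheaf $\pi_*\Omega^p_{\XX/\DD}$ is free of rank
$h^{p,0}(X_*)$. A basis stays linearly independent on each fiber $X_s$,
because a relative form that vanishes on $X_s$ is divisible by $t-s$. These
forms are closed on the fibers near $X_*$, hence on all fibers by the
identity theorem. In top degree, the zero divisor of the generator misses
$X_*$, so it is a union of fibers. As it contains no fiber, it is empty.
\end{proof}

\subsection{Small modifications and flops}\label{subsec:flops}
A bimeromorphic map is \emph{small} if it is an isomorphism outside
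analytic sets of codimension at least two. For a small map $\phi$ between
manifolds, $\phi^*$ denotes the strict transform of divisors and line
bundles. A bimeromorphic map between compact manifolds with trivial
canonical bundles preserves volume forms up to a scalar. It is therefore
small, and it is a local isomorphism wherever it is holomorphic.

\begin{theorem}\cite[Theorem~4.9, Corollary~4.11]{Kflops}\label{thm:kollar}
Let $X\dashrightarrow Y$ be a bimeromorphic map between compact terminal
threefolds with nef canonical classes. If both are analytically
$\QQ$-factorial, the map is a composite of analytic flops. If both are
projective and $\QQ$-factorial, it is a composite of projective flops. In
either case $X$ and $Y$ have the same analytic singularities.
\end{theorem}

Flopped curves are rational, so such a map is an isomorphism outside
finitely many rational curves and points.

\begin{theorem}\cite[Proposition~11.4, Theorem~11.10]{KM92}\label{thm:KM}
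Let $\VV\to\DD$ be a smooth family whose central fiber is a Calabi--Yau
threefold. Let $g:V_0\to Z$ be a bimeromorphic morphism onto a normal
compact space; then $Z$ has canonical, hence rational, singularities.
After shrinking $\DD$, the following hold.
\begin{enumerate}
\item The map $g$ extends to a proper morphism $G:\VV\to\cZ$ over $\DD$,
where $\cZ$ is a flat deformation of $Z$. The spaces $\cZ$ and $Z_t$ are
normal, and every $G_t$ is bimeromorphic.
\item If $g$ is small, any flop $V_0\dashrightarrow V_0^+$ over $Z$ extends
to a map $\VV\dashrightarrow\VV^+$ to a smooth family. This map is an
isomorphism outside analytic sets that meet each fiber in dimension at most
one.
\end{enumerate}
\end{theorem}

\subsection{Minimal models and extremal contractions}\label{subsec:mmp}
We use the following facts from the theory of threefolds \cite{KM98}. A
smooth projective threefold of nonnegative Kodaira dimension has a
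projective $\QQ$-factorial terminal minimal model. A terminal threefold is
the target of a small proper bimeromorphic morphism from an analytically
$\QQ$-factorial terminal threefold \cite[Corollary~4.5$'$]{Kawamata}.

Let $M$ be a big line bundle that is not nef on a projective Calabi--Yau
threefold $T$. Then there is a birational extremal contraction $g:T\to Z$
such that $-M$ is $g$-ample. There are two cases.
\begin{itemize}
\item The map $g$ is small. Its flop is again a projective Calabi--Yau
threefold, and every sequence of such $M$-flops is finite
\cite[Corollary~6.19]{KM98}.
\item The exceptional locus is a prime divisor $E$. Then $-E$ is $g$-ample
and $\Pic(T)_\QQ=g^*\Pic(Z)_\QQ\oplus\QQ E$.
\end{itemize}
In the second case, suppose that $g(E)$ is a curve. Then this curve is
smooth \cite[Proposition~3.1]{WilsonSymp}. Moreover no crepant divisor lies
over a point, so the singularities of $Z$ are compound Du Val
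\cite[Theorem~5.35]{KM98}. In particular they are hypersurface double
points.

\section{The second Chern class of a small model}\label{sec:c2}

In this section $X$ is a compact complex threefold with trivial canonical
bundle. It is not assumed to be K\"ahler.

\subsection{Ample divisors}

\begin{lemma}\label{lem:ample}
Let $\phi:X\dashrightarrow Y$ be a bimeromorphic map to a smooth projective
threefold with trivial canonical bundle, and let $H$ be ample on $Y$. Then
\[
 c_2(X)\cdot\phi^*H\ \ge\ c_2(Y)\cdot H,
\]
and equality holds only if $\phi$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $F\subset Y$ be the indeterminacy set of $\phi^{-1}$; it has dimension
at most one. Choose a common resolution $a:W\to X$, $b:W\to Y$ such that
$b$ is an isomorphism over $Y\setminus F$. We may assume that $H$ is very
ample. For general $S\in|H|$, the set $S\cap F$ is finite, and $b$
restricts to a birational morphism $\sigma:\widetilde S=b^{-1}(S)\to S$ of
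smooth surfaces.

The bundles $V=a^*T_X|_{\widetilde S}$ and $V'=T_Y|_S$ have trivial
determinants and agree over $S\setminus F$. Hence $\sigma_*V$ is a subsheaf
of $V'$ of finite colength. Since $\chi(\OO_{\widetilde S})=\chi(\OO_S)$,
Riemann--Roch gives
\begin{align*}
 c_2(X)\cdot\phi^*H-c_2(Y)\cdot H&=c_2(V)-c_2(V')=\chi(V')-\chi(V)\\
 &=\length(V'/\sigma_*V)+\length R^1\sigma_*V\ \ge\ 0.
\end{align*}

Suppose that equality holds. Then $\sigma_*V=V'$, and we get a generically
bijective map $\sigma^*V'\to V$. Its determinant is a nonzero constant, so
it is bijective. Thus $V$ is trivial on every $\sigma$-exceptional curve
$\Gamma\simeq\PP^1$. The differential $T_\Gamma=\OO(2)\to V|_\Gamma$ of
$a|_\Gamma$ must vanish. So $a$ is constant on the fibers of $b$ over $S$,
which means that $S\cap F=\emptyset$. As $S$ is ample, $F$ is finite.

Let $x\in X$. If the connected set $b(a^{-1}(x))$ contains a point outside
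$F$, then $\phi^{-1}$ is a local isomorphism at that point, and $\phi$ is
holomorphic at $x$. Otherwise the set is a single point of $F$, and again
$\phi$ is holomorphic at $x$. So $\phi$ is a bimeromorphic morphism and a
local isomorphism, hence an isomorphism.
\end{proof}

\subsection{Irregular ruled divisors}

\begin{proposition}\label{prop:ruled}
Let $g:T\to Z$ be an extremal contraction of a projective Calabi--Yau
threefold, which maps a prime divisor $E$ onto a smooth curve $C$ of
positive genus. For every bimeromorphic map $\phi:X\dashrightarrow T$ one
has
\[
 c_2(X)\cdot\phi^*E\ge0 .
\]
\end{proposition}

The proof writes this number as a difference of two degrees on the base of
the ruling. A holomorphic one-form on $C$ determines the sign of both.

\begin{proof}
\emph{Step 1. The general fiber.}
The map $\phi$ is an isomorphism outside finitely many rational curves and
points, and no rational curve dominates $C$. So for general $c\in C$ we may
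identify $X$ with $T$ near $g^{-1}(c)$. We write $E$ also for $\phi^*E$.

Fix a holomorphic one-form $\eta\ne0$ on $C$, and a rational function on
$Z$ whose restriction to $C$ is nonconstant. For general $c$, the pullback
of this function is a submersion along $g^{-1}(c)$. Composing with a
function of one variable, we obtain a holomorphic function $z$ near
$c\in Z$ such that $dz|_C=\eta$ and $z\circ g$ is a submersion along
$g^{-1}(c)$. We write $z$ for $z\circ g$ as well.

Let $\ell$ be a component of $g^{-1}(c)$. The level surface of $z$ through
$\ell$ has trivial canonical bundle, and $E\cdot\ell<0$. So $\ell$ is a
smooth rational curve of self-intersection $-2$ on that surface. The kernel
of $dz:T_X|_\ell\to\OO_\ell$ is therefore $\OO(2)\oplus\OO(-2)$. The map
$dz$ splits because $\ell$ moves with $c$. Hence
\begin{equation}\label{eq:splitting}
 T_X|_\ell\simeq T_\ell\oplus\OO(-2)\oplus\OO ,
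\end{equation}
and a section $v$ of $T_X|_\ell$ is tangent to $\ell$ exactly when the
constant $dz(v)$ is zero.

\smallskip\noindent\emph{Step 2. Riemann--Roch.}
Resolve $E\subset X$, take the Stein factorization of the map to $C$, and
apply semistable reduction. This gives a smooth projective surface $S$, a
fibration $p:S\to B$ with reduced fibers over a finite cover $B$ of $C$,
and a morphism $\nu:S\to X$ with $\nu_*[S]=m[E]$ for some $m>0$. The
general fiber of $p$ maps isomorphically onto a curve $\ell$ as in Step~1.

Put $V=\nu^*T_X\simeq\nu^*\Omega_X^2$. By \eqref{eq:splitting}, the sheaves
$p_*V$ and $R^1p_*V$ have ranks $4$ and $1$. For a coherent sheaf
$\mathcal G$ on $B$, set
$\deg\mathcal G=\chi(\mathcal G)-\rank(\mathcal G)\chi(\OO_B)$.
Riemann--Roch on $S$ reads $\chi(V)=3\chi(\OO_B)-c_2(V)$, so
\begin{equation}\label{eq:RR}
 m\,c_2(X)\cdot E=c_2(V)=\deg R^1p_*V-\deg p_*V .
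\end{equation}

\smallskip\noindent\emph{Step 3. The class of $\eta$.}
Pull $\eta$ back to $S$ and push it forward to $X$. The result is a
$\dbar$-closed current of bidegree $(2,1)$, which defines a class
$\xi\in H^1(X,\Omega^2_X)$. Near a general fiber $g^{-1}(c)$ this current
equals $m\,dz\wedge[E]$. So $\xi$ is represented there by
$m\,dz\wedge\theta$, where $\theta$ is a Chern form of $\OO(E)$.

Contracting with $\xi$ and integrating over the fibers of $p$ defines a map
\[
 \lambda:p_*V\longrightarrow R^1p_*\nu^*\Omega_X^1
 \longrightarrow R^1p_*\omega_{S/B}\simeq\OO_B .
\]
Since $z$ is constant on $\ell$, its value on a general fiber is
\[
 \lambda(v)=m\int_\ell\iota_v(dz\wedge\theta)=m\,(E\cdot\ell)\,dz(v).
\]
This is not identically zero. In particular $\xi$ has nonzero image in
$H^1(\ell,V|_\ell)$, so it gives a non-torsion section of the rank one
sheaf $R^1p_*V$. Hence $\deg R^1p_*V\ge0$. The image of $\lambda$ is a
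nonzero ideal of $\OO_B$ and has degree at most zero. By \eqref{eq:RR}, it
remains to show that $\deg\ker\lambda\le0$.

\smallskip\noindent\emph{Step 4. Vertical vector fields.}
Every fiber of $p$ has a component that $\nu$ does not contract, because
$\nu^*E$ has nonzero degree on it. Choose one in each fiber. A reducible
fiber is a tree whose ends are $(-1)$-curves, so the other components can
be blown down. We obtain a $\PP^1$-bundle $q:P\to B$.

By Step~1, the sheaf $\ker\lambda$ has rank three, and its local sections
are tangent to the general fibers. They thus define meromorphic vertical
vector fields on $P$, with poles at most along fibers of $q$. At a general
point of any fiber of $q$, the differential $d\nu$ is nonzero in the fiber
direction, by our choice of components. So there are no poles, and
$\ker\lambda\subset q_*T_{P/B}$. The latter is the bundle of trace-free
endomorphisms of a rank two bundle. It has rank three and degree zero, and
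hence $\deg\ker\lambda\le0$.
\end{proof}

\section{The family and its projective models}\label{sec:family}

\subsection{Extension of a polarization}

\begin{lemma}\label{lem:polarization}
Let $\XX\to\DD$ be a smooth family in which one fiber $X_*$ is a simply
connected projective Calabi--Yau threefold. Then there is a line bundle $L$
on $\XX$ such that $L_t$ is ample outside a closed discrete subset of
$\DD$. Every fiber is a Calabi--Yau threefold.
\end{lemma}

\begin{proof}
Suppose first that a line bundle is given over a connected open set
$\DD'\subset\DD$ and is ample on $X_*$. The sections of a high power extend
from $X_*$, by base change and Cartan's theorem~B. The points where the
extended sections fail to define an immersion of the fiber form an analytic
set disjoint from $X_*$. So the bundle is ample on the fibers outside a
closed discrete subset of $\DD'$.

Let $c\in H^2(\XX,\ZZ)$ restrict to an ample class on $X_*$, and let $e$ be
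its image in $H^2(\XX,\OO)=H^0(\DD,R^2\pi_*\OO)$. The sheaf $R^2\pi_*\OO$
vanishes near the parameter of $X_*$, so its support $\Sigma$ is closed and
discrete. Over $\DD\setminus\Sigma$ the class $c$ comes from a line bundle.
By the first paragraph, $c$ is a K\"ahler class on a dense set of fibers.
We claim that $e=0$. To check this at a point of $\Sigma$, take that point
as the origin and shrink $\DD$ so that $\Sigma=\{0\}$.

Represent $c$ by a closed real form $\alpha$, so that $\alpha^{0,2}$
represents $e$. If $e\neq0$, let $k\ge1$ be least with $t^ke=0$, and write
$t^k\alpha^{0,2}=\dbar\beta$. Subscripts will denote restrictions to
fibers. The form $\beta_0$ is $\dbar$-closed. The Dolbeault complex of
$\XX$ modulo $t$ is a fine resolution of $\OO_{X_0}$, so the connecting map
of
\[
 0\longrightarrow\OO_\XX\xrightarrow{\ t\ }\OO_\XX\longrightarrow\OO_{X_0}\longrightarrow0
\]
sends $[\beta_0]$ to $t^{k-1}e\ne0$. We get a contradiction by showing that
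$\beta_0$ is $\dbar$-exact.

For $t\ne0$, the class $c|_{X_t}$ contains the closed real $(1,1)$-form
\[
 \theta_t=\alpha_t-2\re d(t^{-k}\beta_t)
 =\alpha_t^{1,1}-2\re(t^{-k}\partial\beta_t).
\]
Let $\gamma_0$ be a Gauduchon metric on $X_0$, that is, a Hermitian form
with $\partial\dbar\gamma_0^2=0$. It extends to a smooth family $\gamma_t$
of Gauduchon metrics on the nearby fibers \cite[\S2]{Popovici}. When
$c|_{X_t}$ is a K\"ahler class, the $\partial\dbar$-lemma gives
$\int\theta_t\wedge\gamma_t^2>0$. Multiply by $|t|^k$ and let $t\to0$ from
all directions. We find that
$\re\bigl(\zeta\int\partial\beta_0\wedge\gamma_0^2\bigr)\le0$ whenever
$|\zeta|=1$. So $\int\partial\beta_0\wedge\gamma_0^2=0$.

Every strictly positive $(2,2)$-form is the square of a Hermitian form.
Hence the forms $\gamma_0^2$ span the $\partial\dbar$-closed $(2,2)$-forms.
Duality between Bott--Chern and Aeppli cohomology \cite{Schweitzer} now
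gives $\partial\beta_0=\partial\dbar u$ for a smooth function $u$. The
$(0,1)$-form $\beta_0-\dbar u$ is $d$-closed, and it is $d$-exact because
$b_1(X_0)=0$. So $\beta_0$ is $\dbar$-exact, and the claim follows.

Thus $c=c_1(L)$ for a line bundle $L$ on $\XX$, and the first paragraph
applies to $L$. By semicontinuity $L$ is big on every fiber, so every fiber
is Moishezon. Hodge decomposition and $b_1=0$ give $H^1(X_t,\OO)=0$.
Lemma~\ref{lem:forms} and Serre duality give $H^2(X_t,\OO)=0$.
\end{proof}

From now until the end of Section~\ref{sec:projectivity}, we shrink $\DD$
about $0$ without further mention.

\subsection{A smooth projective small model}

\begin{proposition}\label{prop:model}
Let $\XX\to\DD$ be a smooth family of Calabi--Yau threefolds such that
$X_t$ is projective for $t\ne0$. Then a finite sequence of analytic flops
joins $X_0$ to a projective Calabi--Yau threefold.
\end{proposition}

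\begin{proof}
Let $Z$ be a minimal model of a smooth projective modification of $X_0$,
and let $g:U\to Z$ be a small analytic $\QQ$-factorialization. By
Theorem~\ref{thm:kollar}, the map $X_0\dashrightarrow U$ is a composite of
analytic flops, and $U$ is smooth. It suffices to prove that $g$ is an
isomorphism. Theorem~\ref{thm:KM} extends the flops to a map
$\XX\dashrightarrow\UU$, and it extends $g$ to $G:\UU\to\cZ$. By
semicontinuity every $G_t$ is small. So $Z_t$ is terminal with trivial
canonical class.

Since $H^2(Z,\OO)=0$, the line bundles on $Z$ extend to $\cZ$. In
particular $Z_t$ is projective. Since $Z$ is $\QQ$-factorial and $g$ is
small, their pullbacks span $\Pic(U)_\QQ$. By Section~\ref{subsec:families}
they also span $\Pic(U_t)_\QQ$, so $Z_t$ is $\QQ$-factorial. For $t\ne0$,
the projective case of Theorem~\ref{thm:kollar} applies to
$X_t\dashrightarrow Z_t$ and shows that $Z_t$ is smooth. The small morphism
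$G_t$ is then an isomorphism. Hence $G$ contracts only finitely many
curves, namely those contracted by $g$.

Suppose that $\ell$ is one of them. It is a smooth rational curve because
$R^1g_*\OO_U=0$. Its normal bundle in $\UU$ has rank $3$ and degree $-2$,
so $\ell$ moves in a family of dimension at least $\chi(N_{\ell/\UU})=1$.
The nearby members map into a Stein neighborhood of $G(\ell)$. They are
therefore all contracted by $G$, a contradiction.
\end{proof}

\subsection{Elementary transformations}

\begin{proposition}\label{prop:elementary}
Let $\TT\to\DD$ be a smooth family whose central fiber $T$ is a projective
Calabi--Yau threefold. Let $M$ be a line bundle on $\TT$ such that, for
$t\ne0$, the stable base locus of $M_t$ has dimension at most one. Let
$g:T\to Z$ be an extremal contraction of a prime divisor $E$ such that
$-M_0$ is $g$-ample.
\begin{enumerate}
\item The image $g(E)$ is a smooth curve of positive genus.
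\item There are a smooth family $\TT^+$ with central fiber $T$ and a small
map $\TT\dashrightarrow\TT^+$ over $\DD$. It is an isomorphism outside
analytic sets that meet the central fibers in $E$ and the other fibers in
dimension at most one, and it is the identity on $T\setminus E$.
\item The strict transform $D^+$ of a line bundle $D$ on $\TT$ satisfies
\[
 D^+_0=D_0-a(D)E ,
\]
where $a:\Pic(\TT)\to\ZZ$ is a homomorphism and $a(M)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend $g$ to $G:\TT\to\cZ$. Then $-M$ is $G$-ample, so every curve
contracted by $G_t$ lies in the stable base locus of $M_t$. Hence $G_t$ is
small for $t\ne0$, and so is $G$.

Put $C=g(E)$, with its reduced structure. If $H^1(T,\OO(E))=0$, then $E$
deforms to effective divisors $E_t\subset T_t$. By semicontinuity $G_t$
contracts them, which is impossible. So $H^1(T,\OO(E))\neq0$, and
$H^2(T,\OO(-E))\ne0$ by Serre duality. Relative Kawamata--Viehweg vanishing
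gives $Rg_*\OO(-E)=\mathcal I_C$. As $H^1(Z,\OO)=H^2(Z,\OO)=0$, we get
\[
 0\ne H^2(T,\OO(-E))=H^2(Z,\mathcal I_C)=H^1(C,\OO_C).
\]
So $C$ is a curve. It is smooth by Section~\ref{subsec:mmp}, which
proves~(1).

For~(2) we use Koll\'ar's involution \cite[\S2]{Kflops}. Each point of $C$
is a hypersurface double point of $Z$. By Weierstrass preparation, $\cZ$ is
given near that point by an equation $x^2=f(y_1,y_2,y_3,t)$. Let $\iota$ be
the involution $x\mapsto-x$, which fixes $t$. Since $G$ is small, there is
locally a Weil divisor $N$ on $\cZ$ with $G_*\OO(mM)=\OO_\cZ(mN)$ for all
$m\in\ZZ$. The divisor $N+\iota^*N$ is pulled back from the smooth quotient
by $\iota$, so it is locally principal. Hence $\iota$ locally interchanges
the algebras
\[
 \bigoplus_{m\ge0}G_*\OO(mM)\qquad\text{and}\qquad
 \bigoplus_{m\ge0}G_*\OO(-mM).
\]
The relative $\Proj$ of the second is $\TT$. Let $G^+:\TT^+\to\cZ$ be the
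relative $\Proj$ of the first. Near a point of $C$ it is isomorphic to
$\iota\circ G$, and near the other points of $Z$ it is an isomorphism. So
$\TT^+$ is a smooth family, $G^+$ is small, and $M^+$ is $G^+$-ample. The
map $\TT\dashrightarrow\TT^+$ is an isomorphism over the locus where $G$ is
one.

It remains to identify the central fiber $T^+$ of $\TT^+$. It is a crepant
resolution of $Z$, so $T\dashrightarrow T^+$ is small. Let $M'$ be the
strict transform on $T$ of $M^+_0$. Then
$T^+=\Proj\bigoplus_m g_*\OO(mM')$. Modulo $g^*\Pic(Z)_\QQ$ we have
$M'=-rE$ for some $r\in\QQ$. If $r\le0$, this $\Proj$ is $Z$, which is
absurd because $T\to Z$ is not small. So $r>0$, the bundle $M'$ is
$g$-ample, and $T^+=T$. This proves~(2).

The Chern classes of $D^+_0$ and $D_0$ agree on $T\setminus E$, so they
differ by an integral multiple of $E$. On a curve contracted by $g$, the
degrees of $M_0$ and $E$ are negative and the degree of $M_0^+$ is
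positive. Hence $a(M)>0$.
\end{proof}

\section{Projectivity in the Calabi--Yau case}\label{sec:projectivity}

\begin{theorem}\label{thm:projective}
Let $\XX\to\DD$ be a smooth family. If one fiber is a simply connected
projective Calabi--Yau threefold, then so is every fiber.
\end{theorem}

\begin{proof}
Take $L$ as in Lemma~\ref{lem:polarization}. All fibers are simply
connected Calabi--Yau threefolds. Make any given parameter the origin. We
may assume that $L_t$ is ample for $t\ne0$, and we must show that $X_0$ is
projective.

\smallskip\noindent\emph{Step 1. Making the polarization nef.}
By Proposition~\ref{prop:model} and Theorem~\ref{thm:KM}(2), flops
transform $\XX$ into a smooth family $\TT$ with projective central fiber.
We shall modify $\TT$ repeatedly. At each stage there are small maps
$\phi_t:X_t\dashrightarrow T_t$, and strict transform gives an isomorphism
$D\mapsto D'$ from $\Pic(\XX)$ to $\Pic(\TT)$ such that
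\begin{equation}\label{eq:marking}
 \phi_t^*D'_t=D_t\quad(t\ne0),\qquad
 \phi_0^*D'_0=D_0-\sum_i a_i(D)E_i .
\end{equation}
Here the $a_i:\Pic(\XX)\to\ZZ$ are homomorphisms with $a_i(L)>0$, and the
$E_i$ are prime divisors on $X_0$ with $c_2(X_0)\cdot E_i\ge0$. At the
start the sum is empty.

For $t\ne0$, the bundle $L'_t$ is the strict transform of an ample one. So
it is big, and its stable base locus has dimension at most one. By
semicontinuity $L'_0$ is big. If $L'_0$ is not nef, choose an extremal
contraction $g$ of $T_0$ for which $-L'_0$ is $g$-ample.
\begin{itemize}
\item If $g$ is small, flop it and extend the flop to the family by
Theorem~\ref{thm:KM}(2). The sum in \eqref{eq:marking} does not change.
\item If $g$ contracts a divisor $E$, replace $\TT$ by the family $\TT^+$
of Proposition~\ref{prop:elementary}, with $M=L'$. Then $T_0$ and $\phi_0$
do not change, and the sum acquires the term $a(D')\phi_0^*E$. It has the
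required properties by Propositions~\ref{prop:elementary}
and~\ref{prop:ruled}.
\end{itemize}

To see that the process stops, fix a smooth projective modification
$\mu:W\to X_0$ and an ample divisor $H$ on $W$. Since $\phi_0^*L'_0$ is
big, $\mu^*\phi_0^*L'_0\cdot H^2$ is a positive integer. It is unchanged by
a step of the first kind and drops at each step of the second kind. So
there are finitely many steps of the second kind. The remaining steps form
sequences of $L'_0$-flops of projective threefolds, which are finite. We
thus reach a family on which $L'_0$ is nef.

\smallskip\noindent\emph{Step 2. Comparing second Chern classes.}
Fix $t\ne0$, and choose $A\in\Pic(\XX)$ with $A'_0$ ample on $T_0$. For
large $m$ the bundle $D=mL+A$ has three properties: $D_t$ is ample on
$X_t$, the bundle $D'_0$ is ample on $T_0$, and $a_i(D)>0$ for all $i$.
Chern numbers are constant in the smooth families $\XX$ and $\TT$.
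Therefore
\begin{align*}
 c_2(X_0)\cdot D_0=c_2(X_t)\cdot D_t
 &\le c_2(T_t)\cdot D'_t=c_2(T_0)\cdot D'_0\\
 &\le c_2(X_0)\cdot\phi_0^*D'_0\\
 &=c_2(X_0)\cdot D_0-\sum_i a_i(D)\,c_2(X_0)\cdot E_i\\
 &\le c_2(X_0)\cdot D_0 .
\end{align*}
The first inequality is Lemma~\ref{lem:ample} for $\phi_t^{-1}$, and the
second is the same lemma for $\phi_0$. All three inequalities must be
equalities. By the equality case of Lemma~\ref{lem:ample}, the map $\phi_0$
is an isomorphism. So $X_0\simeq T_0$ is projective.
\end{proof}

\section{Propagation from one fiber}\label{sec:propagation}

The torus case of the next result is Catanese's theorem
\cite[Theorem~2.1]{Catanese}. The product case follows
\cite[Lemmas~6.4 and~6.5]{LiII}, with the change that $c_2$ identifies the
fibers of the Albanese map. This allows us to argue on one fiber at a time.

\begin{proposition}\label{prop:irregular}
Let $\XX\to\DD$ be a smooth family of threefolds. If one fiber is a complex
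torus, then all fibers are. The same holds for products of an elliptic
curve and a K3 surface.
\end{proposition}

\begin{proof}
Let $Y$ be any fiber. Then $b_1(Y)=2q$, where $q=3$ or $q=1$ in the two
cases. By Lemma~\ref{lem:forms}, the canonical bundle of $Y$ is trivial,
and $Y$ carries a $q$-dimensional space of closed holomorphic one-forms.
The real part of a nonzero such form is not exact, because pluriharmonic
functions on $Y$ are constant. So the periods form a lattice
$\Lambda\subset\CC^q$. Integration defines a holomorphic map
$h:Y\to A=\CC^q/\Lambda$ that is an isomorphism on integral $H_1$.

If $q=3$, then $Y$ is diffeomorphic to a torus, so $h$ has degree one. Its
Jacobian is a nonzero section of the trivial bundle $K_Y$ and has no zeros.
Hence $h$ is an isomorphism.

Let $q=1$. The fibers of $h$ are connected, since the finite part of its
Stein factorization is again an isomorphism on $H_1$. A smooth fiber $F$
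has trivial normal and canonical bundles. It is Poincar\'e dual to a
generator of $\bigwedge^2H^1(Y,\ZZ)$, so up to sign it is homologous to the
K3 factor. Thus $c_2(F)=c_2(Y)\cdot F=\pm24$. A compact surface with
trivial canonical bundle is a K3 surface or has $c_2=0$
\cite[Chapter~VI]{BHPV}. So $F$ is a K3 surface.

By Lemma~\ref{lem:forms}, $Y$ has a nonzero holomorphic two-form. Since
$\Omega_Y^2\simeq T_Y$, it has a nonzero holomorphic vector field $v$. The
function $dh(v)$ is constant. If it were zero, then $v$ would be tangent to
the smooth fibers and would vanish on all of them, as K3 surfaces have no
vector fields. So we may assume $dh(v)=1$. The flow of $v$ then identifies
$Y$ with $(\CC\times F)/\Lambda$, for some action of $\Lambda$ on $F$. The
Leray spectral sequence gives
\[
 23=b_2(Y)\le1+\dim H^2(F,\RR)^\Lambda ,
\]
so $\Lambda$ acts trivially on $H^2(F,\RR)$. An automorphism of a K3
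surface that acts trivially on $H^2$ is the identity
\cite[Chapter~VIII]{BHPV}. Hence $Y\simeq A\times F$.
\end{proof}

\begin{theorem}\label{thm:global}
Let $\XX\to\DD$ be a smooth family of threefolds, and suppose that one
fiber $X_*$ is K\"ahler with $c_1(X_*)=0$ in $H^2(X_*,\RR)$. Then every
$X_t$ is K\"ahler, and $c_1(X_t)=0$ in $H^2(X_t,\RR)$.
\end{theorem}

\begin{proof}
The statement about $c_1$ follows from Ehresmann's theorem. By the
Beauville--Bogomolov theorem \cite[Th\'eor\`eme~2]{Beauville}, a connected
finite \'etale cover of $X_*$ is a torus, the product of an elliptic curve
and a K3 surface, or a simply connected projective Calabi--Yau threefold.
Since $\pi_1(X_*)=\pi_1(\XX)$, this cover extends to a finite \'etale cover
of $\XX$, which is again a smooth family. By
Proposition~\ref{prop:irregular} and Theorem~\ref{thm:projective}, all its
fibers are of the same type. They are K\"ahler; in the product case we use
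that K3 surfaces are K\"ahler \cite{Siu}. Pushing a K\"ahler form forward
along the cover gives a K\"ahler form on $X_t$.
\end{proof}

\end{document}
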